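\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbf R}}
\newcommand{\im}{{\bf i}}
\newcommand{\jx}{\langle x\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of decay and scattering for small solutions
of NLS in $\R$ with $p>3$ and a generic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuccagna, Georgiev and Visciglia on
decay and scattering for the nonlinear Schr\"odinger equation (NLS) in $\R$
with a generic Schwartz potential without bound states, for all powers $p>3$
and for data small in $\Sigma_s$, $s>1/2$. A Darboux factorization gives a
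first order differential operator which replaces the Galilean vector field.
No fractional calculus, distorted Fourier transform, or dispersive or
Strichartz estimate is used.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:NLS}
(\im\partial_t+\triangle_V)u+\lambda|u|^{p-1}u=0,\qquad u(1)=u_0,
\end{equation}
on $[1,\infty)\times\R$, where $\triangle=\partial_x^2$,
$\triangle_V=\triangle-V(x)$, $\lambda\in\R\setminus\{0\}$ and $p>3$. For
localized data of small size $\epsilon$ one expects the solution to approach a
free wave and to obey
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty}\le C_0\,\epsilon\,t^{-\frac12}.
\end{equation}

For $V=0$ this was shown by McKean and Shatah \cite{MS} by means of the
operator $x+2\im t\partial_x$. The condition $p>3$ cannot be relaxed, see
Barab \cite{B}; at $p=3$ the asymptotics contain a logarithmic phase, see
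Hayashi and Naumkin \cite{HN}. Cuccagna, Georgiev and Visciglia \cite{CGV}
treated potentials in the following class.

\begin{itemize}
\item[(H)] $V\in\mathcal S(\R)$ is real, $\sigma(\triangle_V)=(-\infty,0]$,
and $V$ is generic: its transmission coefficient, recalled in
Sect.~\ref{sec:spectral}, satisfies $T(0)=0$.
\end{itemize}

\noindent
The comparison of Sobolev norms on which \cite{CGV} rests was developed
further by Georgiev and Giammetta \cite{GG}. The harder case $p=3$ with a
potential was studied by Naumkin \cite{N}, by Germain, Pusateri and Rousset
\cite{GPR}, by Chen and Pusateri \cite{CP,CP2} and by Stewart \cite{St}; see
also \cite{KSW,P}. These papers on the cubic equation use the distorted
Fourier transform and require at least $xu_0\in L^2$.

Let $\Sigma_s$ be the space with norm
$\|f\|_{\Sigma_s}^2=\|f\|_{H^s}^2+\||x|^sf\|_{L^2}^2$. We give a new proof of
the main result of \cite{CGV}.

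\begin{theorem}\label{thm:main}
Let $p>3$, $s>1/2$, and let $V$ be as in {\rm(H)}. There are
$\epsilon_0,C_0>0$ with the following property. If
$\|u_0\|_{\Sigma_s}\le\epsilon<\epsilon_0$, then the solution of
\eqref{eq:NLS} is global, \eqref{eq:decay} holds for all $t\ge1$, and for some
$u_+\in L^2(\R)$
\begin{equation}\label{eq:scattering}
\lim_{t\to+\infty}\|u(t)-e^{\im t\triangle}u_+\|_{L^2}=0.
\end{equation}
\end{theorem}

By a solution we mean a solution of the Duhamel equation which is continuous
in $L^2$ and, on compact time intervals, bounded in $L^\infty$. Such solutions
are unique, by Gronwall's inequality for the $L^2$ norm of a difference. Since
$H^s\subset L^\infty$, they include those of the usual $H^s$ theory.

The proof in \cite{CGV} propagates the norm
$t^s\|(-\triangle_V)^{s/2}e^{-\im x^2/4t}u\|_{L^2}$. It needs resolvent bounds
for a nonlocal commutator, Strichartz estimates, a fractional chain rule, and
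a Paley--Littlewood comparison of $(-\triangle_V)^{s/2}$ with
$(-\triangle)^{s/2}$. We keep this norm, but only for $s=1$, and we make two
changes.

First, we write $-\triangle_V=A^*A$ with $A=\partial_x-w(x)$, and we use $A$
in place of $\sqrt{-\triangle_V}$. The operator $x+2\im tA$ intertwines the
Schr\"odinger equations of $A^*A$ and $AA^*$, up to multiplication by a
Schwartz function which does not depend on $t$. This error is so mild that a
weak local smoothing estimate, proved by integrating a differential inequality
in $x$, is enough to control it.

Second, we truncate the nonlinearity at the height $t^{-1/2}$. For $p>3$ the
truncated flow is Lipschitz on $L^2$, uniformly in time. We can then pass from
$C_0^\infty$ data to $\Sigma_s$ data by summing a geometric series, and observe
at the end that small solutions never reach the truncation. No continuity
argument is needed.

Several ingredients come from earlier work. The factorization is the classical
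Darboux transformation, see \cite{DT}; it is combined with virial estimates in
\cite{KMM,CM}. Playing improved local decay against a smoothing or Strichartz
estimate is a feature of \cite{CP2,St}. After \cite{CGV}, the closest work is
\cite{St}, where a distorted Galilean field is compared with the flat one up
to localized errors. In Sect.~\ref{sec:smoothing} we adapt the pointwise energy
method, in the one dimensional form of Datchev and Shapiro \cite{DS}, and use
the Fourier transform in time as in Kato \cite{K}. The geometric series is an
instance of nonlinear interpolation in the manner of Tartar \cite{T} and of
Bona and Scott \cite{BS}. We are not aware of an earlier use of $x+2\im tA$ in
this problem.

A few conventions will be in force throughout. The norm of $L^2(\R)$ is
$\|\cdot\|$. We put $\jx=\sqrt{1+x^2}$ and $x^\pm=\max\{\pm x,0\}$. We write
$X\lesssim Y$ for $X\le CY$ with $C$ independent of the times and of the
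functions being estimated, and $X\sim Y$ if also $Y\lesssim X$. We fix
$\chi\in C_0^\infty((-2,2),[0,1])$ with $\chi=1$ on $[-1,1]$.

\section{Definition of $J_w(t)$}\label{sec:def}

In this section and the next, $w$ is a smooth real function, bounded together
with all its derivatives, and
\begin{equation}\label{eq:riccati}
V=w^2+w',\qquad W:=w^2-w'.
\end{equation}
In Sect.~\ref{sec:spectral} we construct such a $w$ for each potential in the
class (H). For $A:=\partial_x-w$ and $A^*=-\partial_x-w$ we have
\begin{equation}\label{eq:factor}
-\triangle_V=A^*A,\qquad -\triangle_W=AA^*,\qquad
\triangle_WA=A\triangle_V .
\end{equation}
Both $\triangle_V$ and $\triangle_W$ are selfadjoint with domain $H^2$. With
$M(t):=e^{\im x^2/4t}$ we define
\begin{equation}\label{eq:J}
J_w(t):=x+2\im tA=2\im t\,M(t)AM(-t).
\end{equation}
For any $f\in L^2$ we understand $J_w(t)f$ as a distribution, and we set
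$\|J_w(t)f\|=\infty$ if it is not in $L^2$. Thus $\|J_w(t)f\|<\infty$ exactly
when $M(-t)f\in H^1$. Since
\[
\|J_w(t)f\|=\sup\big\{|\langle f,J_w(t)^*\eta\rangle_{L^2}|:\
\eta\in C_0^\infty,\ \|\eta\|\le1\big\},
\]
this quantity is lower semicontinuous in $(t,f)\in[1,\infty)\times L^2$ and
satisfies Minkowski's inequality for $L^2$ valued integrals.

\section{Commutative properties of $J_w(t)$}

The whole proof is built on the following identity.

\begin{proposition}\label{prop:comm}
Set $q:=2(xw)'$. Then
\begin{equation}\label{eq:comm}
(\im\partial_t+\triangle_W)J_w(t)=J_w(t)(\im\partial_t+\triangle_V)+q .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:factor} and by $\triangle_W=\triangle_V+2w'$,
\begin{align*}
(\im\partial_t+\triangle_W)(2\im tAu)
 &=2\im tA(\im\partial_t+\triangle_V)u-2\partial_xu+2wu,\\
(\im\partial_t+\triangle_W)(xu)
 &=x(\im\partial_t+\triangle_V)u+2\partial_xu+2xw'u .
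\end{align*}
The sum of the two lines is \eqref{eq:comm}.
\end{proof}

The term $q$ will be estimated with the next lemma. Note that the lemma covers
$w=0$, in which case $\triangle_W=\triangle$.

\begin{lemma}\label{lem:smoothing}
Suppose that
\begin{equation}\label{eq:m}
m(x):=\exp\int_x^\infty|w(y)|\,dy\lesssim\jx .
\end{equation}
Then for $1\le t_1\le t_2<\infty$
\begin{equation}\label{eq:smoothing}
\Big\|\int_{t_1}^{t_2}e^{-\im t\triangle_W}G(t)\,dt\Big\|^2
\lesssim\int_{t_1}^{t_2}t^{\frac34}\,\|\jx^2G(t)\|^2\,dt .
\end{equation}
\end{lemma}

The proof, which is independent of Sects.~\ref{sec:spectral} and
\ref{sec:proof}, is given in Sect.~\ref{sec:smoothing}.

\section{Spectral theory for $\triangle_V$ at zero energy}\label{sec:spectral}

Let $V$ satisfy (H). We quote two classical facts from \cite[Sect.~2]{DT} about
the Jost solution $f_+(x,\tau)$, that is, the solution of
$-\triangle_Vf=\tau^2f$ asymptotic to $e^{\im\tau x}$ as $x\to+\infty$. The
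first is that $\phi:=f_+(\cdot,0)$ is real and
\begin{equation}\label{eq:volterra}
\phi(x)=1+\int_x^\infty(y-x)V(y)\phi(y)\,dy,\qquad
|\phi(x)|\lesssim\langle x^-\rangle .
\end{equation}
The second is that the transmission coefficient is the continuous function
given for $\tau\ne0$ by
\[
\frac1{T(\tau)}=1-\frac1{2\im\tau}\int_\R V(y)e^{-\im\tau y}f_+(y,\tau)\,dy,
\]
where the integral is a $C^1$ function of $\tau$. So $T(0)=0$ just means that
\begin{equation}\label{eq:generic}
a:=\int_\R V\phi\,dy\ne0 .
\end{equation}
With $b:=1+\int_\R yV\phi\,dy$ we can rewrite \eqref{eq:volterra} as
\begin{equation}\label{eq:left}
\phi(x)=b-ax+\int_{-\infty}^x(x-y)V(y)\phi(y)\,dy .
\end{equation}
A translation of $x$ preserves (H) and replaces the norm of $\Sigma_s$ by an
equivalent one. Moving the origin to $b/a$, \emph{we assume from now on that
$b=0$.}

\begin{lemma}\label{lem:w}
We have $\phi>0$ and $\phi\sim\langle x^-\rangle$. The function
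$w:=\phi'/\phi$ is bounded together with all its derivatives and satisfies
\eqref{eq:riccati} and \eqref{eq:m}. Moreover $q=2(xw)'\in\mathcal S(\R)$.
\end{lemma}

\begin{proof}
By (H) the form $Q(f,g)=\int(f'g'+Vfg)\,dx$ is nonnegative on real $H^1$
functions. Suppose that $\phi(x_0)=0$, and let
$g_R(x)=\chi(x/R)\phi(x)\mathbf 1_{x>x_0}$. Fix a real $h\in C_0^\infty$ with
$h(x_0)=1$. Integrating by parts and using $\phi''=V\phi$, we find for large
$R$
\[
Q(g_R,g_R)=R^{-2}\int_{x_0}^\infty\chi'(x/R)^2\phi^2\,dx=O(R^{-1}),\qquad
Q(g_R,h)=-\phi'(x_0).
\]
The Cauchy--Schwarz inequality for $Q$ gives $\phi'(x_0)=0$, hence
$\phi\equiv0$, which is false. So $\phi>0$, and $a>0$ by \eqref{eq:generic}
and \eqref{eq:left}.

All derivatives of $\phi$ grow at most polynomially, so $V\phi\in\mathcal S$.
By \eqref{eq:volterra} and \eqref{eq:left}, $\phi-1$ at $+\infty$ and
$\phi+ax$ at $-\infty$ decrease rapidly, together with all their derivatives.
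Hence $\phi\sim\langle x^-\rangle$, and the same rapid decrease holds for $w$
at $+\infty$ and for $w-1/x$ at $-\infty$. This gives the boundedness of $w$
and its derivatives, \eqref{eq:m}, and $q\in\mathcal S$. Finally
$w^2+w'=\phi''/\phi=V$.
\end{proof}

We use this $w$ until the end of Sect.~\ref{sec:proof}. The growth of $\phi$
at $-\infty$ yields an inequality of Hardy type.

\begin{lemma}\label{lem:hardy}
For $g\in H^1$ we have
$\|\jx^{-\frac12}g\|_{L^\infty}+\|g'\|+\|wg\|\lesssim\|Ag\|$.
\end{lemma}

\begin{proof}
By density we may take $g\in C_0^\infty$. Since $Ag=\phi\,(g/\phi)'$ and
$\phi\sim\langle x^-\rangle$,
\[
|g(x)|^2=\phi(x)^2\Big|\int_{-\infty}^x\frac{Ag}{\phi}\,dy\Big|^2
\le\|Ag\|^2\,\phi(x)^2\int_{-\infty}^x\frac{dy}{\phi^2}\lesssim\jx\|Ag\|^2 .
\]
Then $\|g'\|^2=\|Ag\|^2-\int V|g|^2dx\lesssim\|Ag\|^2$ by \eqref{eq:factor}.
Finally $wg=g'-Ag$.
\end{proof}

\begin{corollary}\label{cor:J}
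Let $t\ge1$ and $f\in L^2$. Let $\rho\in\mathcal S(\R)$, and let
$F:{\mathbf C}\to{\mathbf C}$ be Lipschitz with constant $L>0$ and satisfy
$F(e^{\im\theta}z)=e^{\im\theta}F(z)$ for all real $\theta$. Then
\begin{align}
\|f\|_{L^\infty}&\le C\,t^{-\frac12}\|f\|^{\frac12}\|J_w(t)f\|^{\frac12},
 \label{eq:sobolev}\\
\|\rho f\|&\le C_\rho\,t^{-1}\|J_w(t)f\|,\label{eq:local}\\
\|J_w(t)F(f)\|&\le CL\,\|J_w(t)f\|,\label{eq:chain}
\end{align}
where $C$ depends only on $V$, and $C_\rho$ only on $V$ and $\rho$.
\end{corollary}

\begin{proof}
We may assume that $g:=M(-t)f\in H^1$. By \eqref{eq:J} we have
$\|J_w(t)f\|=2t\|Ag\|$, and since $M(-t)F(f)=F(g)$ also
$\|J_w(t)F(f)\|=2t\|AF(g)\|$. Note that $F(0)=0$. Now apply
Lemma~\ref{lem:hardy} to the three inequalities
\begin{gather*}
\|g\|_{L^\infty}^2\le2\|g\|\,\|g'\|,\qquad
\|\rho g\|\le\|\jx^{\frac12}\rho\|\,\|\jx^{-\frac12}g\|_{L^\infty},\\
\|AF(g)\|\le L\big(\|g'\|+\|wg\|\big).\qedhere
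\end{gather*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the linear flow.

\begin{lemma}\label{lem:linear}
For $1\le t_0\le t$ and $f\in L^2$ we have
\[
\|J_w(t)e^{\im(t-t_0)\triangle_V}f\|\lesssim\|J_w(t_0)f\| .
\]
\end{lemma}

\begin{proof}
Approximating $M(-t_0)f$ in $H^1$ and using lower semicontinuity, we reduce to
$f\in\mathcal S$. Since $V\in\mathcal S$, the function
$u(t)=e^{\im(t-t_0)\triangle_V}f$ is then smooth in $t$ with values in
$\mathcal S$. By Proposition~\ref{prop:comm}, $v(t):=J_w(t)u(t)$ solves
$(\im\partial_t+\triangle_W)v=qu$. Duhamel's formula,
Lemma~\ref{lem:smoothing} and \eqref{eq:local} with $\rho=\jx^2q$ give
\begin{align*}
\|v(t)\|^2
&\lesssim\|v(t_0)\|^2+\int_{t_0}^t\tau^{\frac34}\|\jx^2q\,u(\tau)\|^2d\tau\\
&\lesssim\|v(t_0)\|^2+\int_{t_0}^t\tau^{-\frac54}\|v(\tau)\|^2d\tau .
\end{align*}
As $\tau^{-5/4}\in L^1(1,\infty)$, Gronwall's inequality concludes the proof.
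\end{proof}

Next we truncate the nonlinearity. Let
\[
F_t(z):=\lambda\min\{|z|,t^{-\frac12}\}^{p-1}z .
\]
This function is as in Corollary~\ref{cor:J}, with Lipschitz constant
$L(t)=p|\lambda|t^{-\frac{p-1}2}$. The hypothesis $p>3$ is used only through
the fact that $\Lambda(t):=\int_1^tL(\tau)d\tau$ is bounded. Consider the
equation
\begin{equation}\label{eq:trunc}
u(t)=e^{\im(t-1)\triangle_V}f
+\im\int_1^te^{\im(t-\tau)\triangle_V}F_\tau(u(\tau))\,d\tau .
\end{equation}

\begin{lemma}\label{lem:trunc}
For each $f\in L^2$, equation \eqref{eq:trunc} has a unique solution
$u(t)=S(t)f$ in $C([1,\infty),L^2)$. For $f,g\in L^2$ and $t\ge1$,
\begin{align}
\|S(t)f-S(t)g\|&\lesssim\|f-g\|,\label{eq:lip}\\
\|J_w(t)S(t)f\|&\lesssim\|J_w(1)f\| .\label{eq:Jbound}
\end{align}
Moreover $e^{-\im t\triangle}S(t)f$ converges in $L^2$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The Picard iterates $u^{(n)}$ of \eqref{eq:trunc}, starting from $u^{(0)}=0$,
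satisfy $\|u^{(n+1)}(t)-u^{(n)}(t)\|\le\|f\|\Lambda(t)^n/n!$. So they converge
in $L^2$, uniformly in $t$, to a solution. Gronwall's inequality gives
uniqueness and \eqref{eq:lip}. By Lemma~\ref{lem:linear} and \eqref{eq:chain},
for a fixed $C$,
\[
\|J_w(t)u^{(n+1)}(t)\|\le C\|J_w(1)f\|
+C\int_1^tL(\tau)\|J_w(\tau)u^{(n)}(\tau)\|\,d\tau .
\]
By induction $\|J_w(t)u^{(n)}(t)\|\le Ce^{C\Lambda(t)}\|J_w(1)f\|$, and
\eqref{eq:Jbound} follows by lower semicontinuity.

By \eqref{eq:lip} it suffices to prove the last assertion for
$f\in C_0^\infty$. We regard $Vu$ as a source term:
\[
e^{-\im t_2\triangle}u(t_2)-e^{-\im t_1\triangle}u(t_1)
=\im\int_{t_1}^{t_2}e^{-\im t\triangle}F_t(u(t))\,dt
-\im\int_{t_1}^{t_2}e^{-\im t\triangle}Vu(t)\,dt .
\]
The first integral has norm $\lesssim(\Lambda(t_2)-\Lambda(t_1))\|f\|$, by
\eqref{eq:lip} and $S(t)0=0$. By Lemma~\ref{lem:smoothing} for the free
Laplacian, \eqref{eq:local} and \eqref{eq:Jbound}, the squared norm of the
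second is
\[
\lesssim\int_{t_1}^{t_2}t^{-\frac54}\|J_w(t)u(t)\|^2dt
\lesssim t_1^{-\frac14}\|J_w(1)f\|^2 .
\]
Both bounds tend to $0$ as $t_2\ge t_1\to+\infty$.
\end{proof}

We can now prove the theorem. Since $\Sigma_s$ embeds in $\Sigma_1$ for $s>1$,
we may assume $1/2<s\le1$. Let $\|u_0\|_{\Sigma_s}\le\epsilon$. For $j\ge0$
let $P_j$ be the Fourier projection on $\{|\xi|\le2^j\}$, and put
\[
\chi_j(x):=\chi(2^{-j}x),\qquad f_j:=\chi_jP_ju_0\in C_0^\infty,
\qquad f_{-1}:=0.
\]
The definition of $\Sigma_s$ gives
\[
\|(1-\chi_j)u_0\|+\|(1-P_j)u_0\|\lesssim2^{-js}\epsilon,\qquad
\|x\chi_ju_0\|+\|(P_ju_0)'\|\lesssim2^{j(1-s)}\epsilon .
\]
Since $f_j=\chi_ju_0-\chi_j(1-P_j)u_0$ and
$f_j'=\chi_j'P_ju_0+\chi_j(P_ju_0)'$, we deduce
\[
\|u_0-f_j\|\lesssim2^{-js}\epsilon,\qquad
\|J_w(1)f_j\|\lesssim\|\jx f_j\|+\|f_j'\|\lesssim2^{j(1-s)}\epsilon .
\]
Set $u(t):=S(t)u_0$ and $d_j(t):=S(t)f_j-S(t)f_{j-1}$. By \eqref{eq:lip} we
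have $u(t)=\sum_{j\ge0}d_j(t)$ in $L^2$. By \eqref{eq:lip} again, and by
\eqref{eq:Jbound} applied separately to $f_j$ and $f_{j-1}$,
\[
\|d_j(t)\|\lesssim2^{-js}\epsilon,\qquad
\|J_w(t)d_j(t)\|\lesssim2^{j(1-s)}\epsilon .
\]
Therefore \eqref{eq:sobolev} and $s>1/2$ give
\[
\|u(t)\|_{L^\infty}\le\sum_{j\ge0}\|d_j(t)\|_{L^\infty}
\le C\epsilon\,t^{-\frac12}\sum_{j\ge0}2^{j(\frac12-s)}
=:C_0\,\epsilon\,t^{-\frac12}.
\]
So far $\epsilon$ has been arbitrary. If $\epsilon<\epsilon_0:=1/C_0$, then
$|u(t,x)|\le t^{-1/2}$, so that $F_t(u)=\lambda|u|^{p-1}u$. Hence $u$ is the
solution of \eqref{eq:NLS}. It is global and satisfies \eqref{eq:decay}, and
\eqref{eq:scattering} is the last assertion of Lemma~\ref{lem:trunc}. \qed

\section{Proof of Lemma \ref{lem:smoothing}}\label{sec:smoothing}

Here $w$ is any function as in Sect.~\ref{sec:def} which satisfies
\eqref{eq:m}. We first prove a stationary estimate, uniform in the energy $E$.

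\begin{lemma}\label{lem:stationary}
For $v\in H^2$, $E\in\R$, $R>0$ and $x\in\R$ we have
\begin{equation}\label{eq:stationary}
|v(x)|^2\le4\,m(x)^2R^{-\frac12}
\big(\|v\|^2+R^2\|(\triangle_W+E)v\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $z:=A^*v$ and $g:=-(\triangle_W+E)v=Az-Ev$. Then
\[
v'=-wv-z,\qquad z'=wz+Ev+g,
\]
and consequently
\begin{align*}
(|v|^2)'&=-2w|v|^2-2\operatorname{Re}(v\bar z),\\
(|z|^2+E|v|^2)'&=2w\,(|z|^2-E|v|^2)+2\operatorname{Re}(g\bar z).
\end{align*}
Suppose that $P\in W^{1,1}(\R)$ satisfies $P'\ge-2|w|P-k$, with $0\le k\in L^1$.
Since $m'=-|w|m$ and $m\ge1$, we get $(m^{-2}P)'\ge-k$, and integration over
$(x,\infty)$ yields $P(x)\le m(x)^2\|k\|_{L^1}$. We apply this to $P=|v|^2$
and, if $E>0$, to $P=|z|^2+E|v|^2$. For every real $E$ we obtain
\[
|v(x)|^2\le2m(x)^2\|v\|\,\|z\|,\qquad
E^+|v(x)|^2\le2m(x)^2\|g\|\,\|z\| .
\]
Let $\mu:=R^{-1}+E^+$ and $K:=\|v\|+R\|g\|$. The two inequalities combine to
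\[
\mu\,|v(x)|^2\le2m(x)^2R^{-1}K\|z\| .
\]
On the other hand
$\|z\|^2=\langle Az,v\rangle_{L^2}=E\|v\|^2+\langle g,v\rangle_{L^2}\le\mu K^2$.
Since $\mu\ge R^{-1}$, we conclude that
\[
|v(x)|^2\le2m(x)^2R^{-1}\mu^{-\frac12}K^2\le2m(x)^2R^{-\frac12}K^2,
\]
which implies \eqref{eq:stationary}.
\end{proof}

\noindent\textit{Proof of Lemma \ref{lem:smoothing}.}
For $h\in H^2$ and $R>0$ let
\[
v(t):=e^{-|t|/R}e^{\im t\triangle_W}h,\qquad
\widehat v(E):=(2\pi)^{-\frac12}\int_\R e^{\im tE}v(t)\,dt\in H^2 .
\]
Then $(\triangle_W+E)\widehat v(E)$ is the Fourier transform in time of
$(\im\partial_t+\triangle_W)v=-\im R^{-1}\operatorname{sgn}(t)\,v$. We apply
\eqref{eq:stationary} to $\widehat v(E)$ and integrate in $E$. By Plancherel's
theorem, for every $x$,
\[
\int_\R|v(t,x)|^2dt\le8m(x)^2R^{-\frac12}\int_\R\|v(t)\|^2dt
=8m(x)^2R^{\frac12}\|h\|^2 .
\]
By \eqref{eq:m} the function $\jx^{-4}m(x)^2$ is integrable, so
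\[
\int_{R/2}^R\|\jx^{-2}e^{\im t\triangle_W}h\|^2dt\lesssim R^{\frac12}\|h\|^2 .
\]
Multiplying by $R^{-3/4}$ and summing over $R=2,4,8,\dots$, we find
\[
\int_1^\infty t^{-\frac34}\|\jx^{-2}e^{\im t\triangle_W}h\|^2dt
\lesssim\|h\|^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
\Big|\int_{t_1}^{t_2}\langle G(t),e^{\im t\triangle_W}h\rangle_{L^2}\,dt\Big|^2
\lesssim\|h\|^2\int_{t_1}^{t_2}t^{\frac34}\|\jx^2G(t)\|^2dt .
\]
Since $H^2$ is dense in $L^2$, this is \eqref{eq:smoothing}. \qed

\end{document}
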